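\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\dif}{\,\mathrm{d}}
\newcommand*{\Dini}{\mathrm{Dini}}
\newcommand*{\logDini}{\textnormal{log-Dini}}
\newcommand*{\one}{\mathbf{1}}

\begin{document}
\title{Intrinsic square functions via a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zorin-Kranich's weighted $L^{2}$ and weak type $(1,1)$
inequalities for intrinsic square functions of arbitrary aperture on spaces of
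homogeneous type. Both come from one application of Schur's test with the
measure $(1+f)\dif\mu$, with no dyadic cubes and no Calder\'on--Zygmund
decomposition. The proof also shows that the Dini condition suffices without
reverse doubling.
\end{abstract}

\section{Introduction}
Throughout, $(X,\rho,\mu)$ is a space of homogeneous type. Thus $\rho$ is a
quasimetric, $\rho(x,z)\leq K(\rho(x,y)+\rho(y,z))$, and $\mu$ is a doubling
Borel measure that is positive and finite on balls. Integrals over $X$ refer to
$\mu$ unless another measure is shown, $\fint$ is an average, and $\Z$ carries
the counting measure. We fix numbers $\kappa>1$, $\Phi>0$ and a \emph{modulus of
continuity} $\omega:[0,\infty)\to[0,\infty)$, meaning that $\omega(0)=0$ and
$\omega(r)\leq\omega(s)+\omega(t)$ whenever $r\leq s+t$. Put
\[
\norm{\omega}_{\Dini}:=\int_{0}^{1}\omega(t)\frac{\dif t}{t},
\qquad
\norm{\omega}_{\logDini}:=\int_{0}^{1}\omega(t)\abs{\log t}\frac{\dif t}{t}.
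\]
For $(y,k)\in X\times\Z$, the class $C_{\omega}(y,k)$ consists of the real
functions $\phi$ supported in $B=B(y,\kappa^{k})$ such that, for all
$z,z'\in X$,
\[
\int\phi=0,\qquad
\abs{\phi(z)}\leq\frac{\Phi}{\mu(B)},\qquad
\abs{\phi(z)-\phi(z')}\leq\frac{\omega(\rho(z,z')/\kappa^{k})}{\mu(B)}.
\]
The \emph{intrinsic square function} of $f\in L^{1}_{\mathrm{loc}}(X)$ with
aperture $\beta\geq1$ is\footnote{We use the usual conventions that balls are
open and $\rho$ is measurable. Should $A_{\omega}f$ fail to be measurable, it
can be replaced in all integrals by its least measurable majorant, without any
change in the proof.}
\[
G_{\omega,\beta}f(x):=\Big(\sum_{k\in\Z}\fint_{B(x,\beta\kappa^{k})}
A_{\omega}f(y,k)^{2}\dif y\Big)^{1/2},
\qquad
A_{\omega}f(y,k):=\sup_{\phi\in C_{\omega}(y,k)}\abs[\Big]{\int f\phi}.
\]
Finally, let
\[
Mf(x):=\sup_{B\ni x}\fint_{B}\abs{f},
\qquad
\gamma:=\sup_{x\in X,\,r>0}\frac{\mu(B(x,\beta r))}{\mu(B(x,r))},
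\]
where the first supremum runs over all balls containing $x$.

\begin{theorem}
\label{thm:main}
For all $\beta\geq1$ and all $f,v\in L^{1}_{\mathrm{loc}}(X)$ with $v\geq0$,
\begin{equation}
\label{eq:strong}
\int_{X}(G_{\omega,\beta}f)^{2}v
\lesssim\Phi\norm{\omega}_{\Dini}\int_{X}\abs{f}^{2}Mv
\end{equation}
and
\begin{equation}
\label{eq:weak}
\sup_{\lambda>0}\lambda\, v\{G_{\omega,\beta}f>\lambda\}
\lesssim\big(\gamma\Phi\norm{\omega}_{\Dini}\big)^{1/2}\int_{X}\abs{f}Mv.
\end{equation}
On both right-hand sides $\Phi$ may be replaced by $\norm{\omega}_{\Dini}$.
\end{theorem}
The constants hidden in $\lesssim$, and those denoted by $C$, depend only on
$K$, $\kappa$, and the doubling constant of $\mu$.

Theorem~\ref{thm:main} contains the main theorem of Zorin-Kranich \cite{ZK}.
That theorem consists of \eqref{eq:strong} and of \eqref{eq:weak} with the
constant $\gamma^{1/2}\norm{\omega}_{\logDini}$, improved to
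$\gamma^{1/2}\norm{\omega}_{\Dini}$ if $\mu$ is reverse doubling. We obtain the
second constant on every space. It implies the first, because
$\omega(t)\leq3\omega(t/3)$ gives
\[
\norm{\omega}_{\Dini}\leq3\int_{0}^{1/3}\omega(t)\frac{\dif t}{t}
\leq3\norm{\omega}_{\logDini}.
\]
The classical prototypes of \eqref{eq:strong} and \eqref{eq:weak} are due to
Chang, Wilson, and Wolff \cite{CWW} and to Chanillo and Wheeden \cite{ChW},
respectively. Wilson \cite{W1,W2} defined the intrinsic square function and
treated H\"older test functions on $\R^{d}$ with $\beta=1$. For square functions
with a fixed kernel on $\R^{d}$, Lerner \cite{L} found the sharp aperture
dependence of the $A_{p}$ bounds, and Hormozi, Sawano, and Yabuta \cite{HSY}
relaxed a log-Dini hypothesis to a Dini one by a Calder\'on--Zygmund argument.

The proof in \cite{ZK} first obtains \eqref{eq:strong} by almost orthogonality
on a system of dyadic cubes. For the weak type bound it then builds a Whitney
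decomposition adapted to $\beta$, splits $f$ into a good and a bad part, and
proves a weighted estimate for each. Here the almost orthogonality computation
does all the work. Carried out for a measure that depends on $f$, it yields
\begin{equation}
\label{eq:master}
\int_{\{Mf\leq\tau\}}(G_{\omega,\beta}f)^{2}v
\lesssim\Phi\norm{\omega}_{\Dini}\int_{X}\abs{f}\min(\abs{f},\gamma\tau)\,Mv,
\qquad0<\tau\leq\infty.
\end{equation}
The case $\tau=\infty$ is \eqref{eq:strong}, and \eqref{eq:weak} follows from
Chebyshev's inequality and the maximal inequality.

The ingredients have classical sources. Passing from $f$ to the density
$f/(1+f)$ of $f\mu$ with respect to $\mu+f\mu$ is von Neumann's device for the
Radon--Nikodym theorem; see \cite[Theorem 6.10]{R}. Our correction of the test
functions is a smooth version of the passage to weighted Haar functions; see
\cite{CJS} and \cite[\S5.3.3]{P}. We do not know of an earlier use of these two
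devices in place of the Calder\'on--Zygmund decomposition. The Schur test below
is a continuous form of the standard computation used in \cite[\S3]{ZK}, and the
weight is inserted by the level set argument of \cite{CWW}, as it is in
\cite{ZK}. Deducing a weak type bound from an $L^{2}$ bound on the set where the
maximal function is small is familiar from martingale theory \cite{B}.

We end the introduction with a normalization. We may suppose that
$0<\norm{\omega}_{\Dini}<\infty$, the other cases being trivial. Every modulus
of continuity $\eta$ is nondecreasing and satisfies
$\eta(2K\kappa^{-n})\leq\lceil2K\kappa\rceil\eta(t)$ for
$\kappa^{-n-1}\leq t\leq\kappa^{-n}$. Integration against $\mathrm{d}t/t$ gives
\begin{equation}
\label{eq:dini}
\sum_{n\geq0}\eta(2K\kappa^{-n})\lesssim\norm{\eta}_{\Dini}.
\end{equation}
If $\phi\in C_{\omega}(y,k)$ and $z\in B=B(y,\kappa^{k})$, then
$\abs{\phi(z)}=\abs{\fint_{B}(\phi(z)-\phi)}\leq\omega(2K)/\mu(B)$. So replacing
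$\Phi$ by $\min(\Phi,\omega(2K))$ does not change the test functions, and by
\eqref{eq:dini} we can and do assume that
\begin{equation}
\label{eq:Phi}
\Phi\lesssim\norm{\omega}_{\Dini}.
\end{equation}
This also accounts for the last sentence of Theorem~\ref{thm:main}.

\section{Bump functions}
For every ball $B=B(y,r)$ there is a function $\chi$ with
\begin{equation}
\label{eq:bump}
\int\chi=1,\qquad
0\leq\chi\lesssim\frac{\one_{B}}{\mu(B)},\qquad
\abs{\chi(z)-\chi(z')}\lesssim\frac{(\rho(z,z')/r)^{\epsilon}}{\mu(B)},
\end{equation}
where $\epsilon\in(0,1]$ depends only on $K$. Indeed, the metrization theorem
\cite{MS,PS} provides such an $\epsilon$ and a metric $\tilde\rho$ with
$\rho^{\epsilon}\leq\tilde\rho\leq C\rho^{\epsilon}$. (If $\rho$ is a metric,
take $\epsilon=1$ and $\tilde\rho=\rho$.) The function
$(1-\tilde\rho(y,\cdot)/r^{\epsilon})_{+}$ is at most $\one_{B}$, and it is at
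least $1/2$ on $B(y,(2C)^{-1/\epsilon}r)$. By doubling its integral is
comparable to $\mu(B)$. Dividing by this integral gives $\chi$.

\section{\texorpdfstring{$L^{2}$}{L2} estimates}
\begin{lemma}
\label{lem:L2}
For $f\in L^{1}_{\mathrm{loc}}(X)$ and $0<\Lambda\leq\infty$ let
$T_{\Lambda}(f):=\{(y,k)\in X\times\Z:\fint_{B(y,\kappa^{k})}\abs{f}\leq\Lambda\}$.
Then
\[
\int_{T_{\Lambda}(f)}(A_{\omega}f)^{2}
\lesssim\Phi\norm{\omega}_{\Dini}\int_{X}\abs{f}\min(\abs{f},\Lambda).
\]
\end{lemma}

\begin{proof}
By monotone convergence we may take $\Lambda<\infty$, and by homogeneity
$\Lambda=1$. We may also take $f\geq0$: the operator $A_{\omega}$ is sublinear,
and passing to the positive or negative part of $\operatorname{Re}f$ or
$\operatorname{Im}f$ can only enlarge $T_{1}(f)$ and decrease the right-hand
side. Assume that this side is finite, and put
\[
T:=T_{1}(f),\qquad \mathrm{d}\nu:=(1+f)\dif\mu,\qquad u:=\frac{f}{1+f}.
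\]
Then $u\dif\nu=f\dif\mu$ and
\begin{equation}
\label{eq:u}
\int u^{2}\dif\nu=\int\frac{f^{2}}{1+f}\leq\int f\min(f,1).
\end{equation}

\emph{Change of measure.}
Let $(y,k)\in T$ and $\phi\in C_{\omega}(y,k)$. With $\chi$ as in
\eqref{eq:bump} for $B=B(y,\kappa^{k})$, set
\[
\psi:=\Big(1+\int f\chi\Big)\phi-\Big(\int f\phi\Big)\chi.
\]
Then $\int f\psi=\int f\phi$ and $\int\psi=-\int f\phi$. Therefore
\begin{equation}
\label{eq:identity}
\int u\psi\dif\nu=\int f\phi,\qquad\int\psi\dif\nu=0.
\end{equation}
Since $\fint_{B}f\leq1$, we have $0\leq\int f\chi\lesssim1$,
$\abs{\int f\phi}\leq\Phi$, and $\nu(B)\leq2\mu(B)$. Hence
$\abs{\psi}\lesssim\Phi\one_{B}/\mu(B)$ and
\begin{equation}
\label{eq:psi}
\int\abs{\psi}\dif\nu\lesssim\Phi,\qquad
\abs{\psi(z)-\psi(z')}\lesssim
\frac{\eta(\rho(z,z')/\kappa^{k})}{\mu(B(y,\kappa^{k}))},
\end{equation}
where $\eta(t):=\omega(t)+\Phi t^{\epsilon}$. This is a modulus of continuity,
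and $\norm{\eta}_{\Dini}\lesssim\norm{\omega}_{\Dini}$ by \eqref{eq:Phi}.

\emph{Linearization.}
Being doubling, $X$ is separable. So for each $k$ we can partition it into
countably many Borel sets $E$ of diameter at most $\kappa^{k}$. The supremum of
$\one_{T}A_{\omega}f$ over $E\times\{k\}$ is at most $\Phi$. Choose $y_{E}\in E$
with $(y_{E},k)\in T$ and $\phi\in C_{\omega}(y_{E},k)$ such that
$\abs{\int f\phi}$ is at least half of this supremum, and for all $y\in E$ let
$\psi_{(y,k)}$ be the corresponding function $\psi$. If the supremum is zero,
let $\psi_{(y,k)}=0$. This family is measurable in $y$, and by
\eqref{eq:identity}
\begin{equation}
\label{eq:linear}
A_{\omega}f(q)\leq2\abs[\Big]{\int u\psi_{q}\dif\nu},\qquad q\in T.
\end{equation}
Since $\rho(y,y_{E})\leq\kappa^{k}$, the function $\psi_{(y,k)}$ vanishes outside
$B(y,2K\kappa^{k})$ and, by doubling, satisfies \eqref{eq:psi}.

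\emph{Schur's test.}
Consider the symmetric kernel $\Gamma(p,q):=\abs{\int\psi_{p}\psi_{q}\dif\nu}$.
Let $p=(x,j)$ and $q=(y,k)$ with $j\leq k$. If $\rho(x,y)\geq4K^{2}\kappa^{k}$,
then $\psi_{p}\psi_{q}=0$. Together with $\int\psi_{p}\dif\nu=0$ and
\eqref{eq:psi}, this gives
\[
\Gamma(p,q)=\abs[\Big]{\int\psi_{p}\cdot\big(\psi_{q}-\psi_{q}(x)\big)\dif\nu}
\lesssim\Phi\,\eta(2K\kappa^{j-k})\,
\frac{\one_{\rho(x,y)<4K^{2}\kappa^{k}}}{\mu(B(y,\kappa^{k}))}.
\]
By doubling, the last fraction has integral $\lesssim1$ in $x$ and also in $y$.
Summing over larger and smaller scales with \eqref{eq:dini}, we find
\[
S:=\sup_{p}\int_{X\times\Z}\Gamma(p,q)\dif q\lesssim\Phi\norm{\omega}_{\Dini}.
\]
Let $g$ be a bounded real function on $X\times\Z$ with bounded support. From
$2\abs{g(p)g(q)}\leq g(p)^{2}+g(q)^{2}$ we get
\[
\norm[\Big]{\int g(q)\psi_{q}\dif q}_{L^{2}(\nu)}^{2}
\leq\iint\abs{g(p)g(q)}\,\Gamma(p,q)\dif p\dif q
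\leq S\int_{X\times\Z}g^{2}.
\]
By duality,
\[
\int_{X\times\Z}\abs[\Big]{\int u\psi_{q}\dif\nu}^{2}\dif q
\leq S\int u^{2}\dif\nu.
\]
In view of \eqref{eq:linear} and \eqref{eq:u}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{eq:master} and \eqref{eq:strong}]
Let $T:=T_{\gamma\tau}(f)$ and $w(y,k):=\fint_{B(y,\beta\kappa^{k})}v$. Suppose
that $Mf(x)\leq\tau$ and $\rho(x,y)<\beta\kappa^{k}$. Then
\[
\fint_{B(y,\kappa^{k})}\abs{f}
\leq\gamma\fint_{B(y,\beta\kappa^{k})}\abs{f}\leq\gamma\tau,
\]
so $(y,k)\in T$. Moreover,
$\mu(B(y,\beta\kappa^{k}))\lesssim\mu(B(x,\beta\kappa^{k}))$ by doubling.
Changing the order of integration, we obtain
\[
\int_{\{Mf\leq\tau\}}(G_{\omega,\beta}f)^{2}v
\lesssim\int_{T}(A_{\omega}f)^{2}w
=\int_{0}^{\infty}\Big(\int_{T\cap\{w>t\}}(A_{\omega}f)^{2}\Big)\dif t.
\]
Put $f_{t}:=f\one_{\{Mv>t\}}$. If $w(y,k)>t$, then $Mv>t$ on
$B(y,\beta\kappa^{k})\supset B(y,\kappa^{k})$, and hence
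$A_{\omega}f(y,k)=A_{\omega}f_{t}(y,k)$. Also $T\subset T_{\gamma\tau}(f_{t})$.
By Lemma~\ref{lem:L2} applied to $f_{t}$, the last display is
\[
\lesssim\Phi\norm{\omega}_{\Dini}\int_{0}^{\infty}
\Big(\int_{\{Mv>t\}}\abs{f}\min(\abs{f},\gamma\tau)\Big)\dif t
=\Phi\norm{\omega}_{\Dini}\int_{X}\abs{f}\min(\abs{f},\gamma\tau)\,Mv.
\]
This is \eqref{eq:master}, and $\tau=\infty$ gives \eqref{eq:strong}.
\end{proof}

\section{Weak type \texorpdfstring{$(1,1)$}{(1,1)} estimate}
We need the Fefferman--Stein maximal inequality \cite{FS},
\begin{equation}
\label{eq:FS}
v\{Mf>\tau\}\lesssim\frac{1}{\tau}\int_{X}\abs{f}Mv,
\end{equation}
and recall its usual proof. The set $\{Mf>\tau\}$ is the union of the balls $B$
with $\fint_{B}\abs{f}>\tau$. Among those of radius at most $R$, the Vitali
covering lemma selects countably many disjoint balls $B_{i}$ whose dilates
$CB_{i}$ cover them all. We have
\[
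v(CB_{i})\leq\mu(CB_{i})\inf_{B_{i}}Mv
\lesssim\frac{1}{\tau}\int_{B_{i}}\abs{f}Mv,
\]
and it remains to sum over $i$ and let $R\to\infty$.

\begin{proof}[Proof of \eqref{eq:weak}]
For $0<\lambda,\tau<\infty$, Chebyshev's inequality, \eqref{eq:FS}, and
\eqref{eq:master} give
\begin{align*}
v\{G_{\omega,\beta}f>\lambda\}
&\leq v\{Mf>\tau\}
+\frac{1}{\lambda^{2}}\int_{\{Mf\leq\tau\}}(G_{\omega,\beta}f)^{2}v\\
&\lesssim\Big(\frac{1}{\tau}
+\frac{\gamma\Phi\norm{\omega}_{\Dini}\,\tau}{\lambda^{2}}\Big)\int_{X}\abs{f}Mv.
\end{align*}
Choose $\tau=\lambda(\gamma\Phi\norm{\omega}_{\Dini})^{-1/2}$.
\end{proof}

\end{document}
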